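\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb F}

\begin{document}

\title{A Short Proof of the Removal Lemma\\ for Systems of Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Kr\'al', Serra and Vena and of
Shapira: if a system $Ax=b$ of $k$ independent linear equations in $m$
unknowns over $\F_q$ has $o(q^{m-k})$ solutions in
$X_1\times\cdots\times X_m$, then none remains after a suitable deletion of
$o(q)$ elements from every $X_i$. Like the earlier proofs, ours is a
reduction to the hypergraph Removal Lemma, but it needs no normal form of
the system, no auxiliary matrix and no case distinction. The same argument
proves Vena's removal lemma for subgroups of products of finite abelian
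groups, and extends it to arbitrary finite groups.
\end{abstract}

\section{Introduction}

In 2005, Green~\cite{green05} found an arithmetic counterpart of the Triangle
Removal Lemma of Ruzsa and Szemer\'edi~\cite{rs}. It states that if the
equation $x_1+\cdots+x_m=0$ has few solutions in given subsets of a finite
abelian group, then small changes to the subsets leave it with none. He
conjectured a similar statement for systems of equations in the integers.

Kr\'al', Serra and Vena~\cite{ksv09} derived Green's result from a removal
lemma for graphs. The conjecture was then settled with the help of
hypergraphs by Shapira~\cite{shapira} and, independently, by Kr\'al', Serra
and Vena~\cite{ksv12}. It is a consequence of the following theorem, which is
the main result of~\cite{ksv12}.

\begin{theorem}[Removal Lemma for systems of equations]\label{th:main}
For every $\varepsilon>0$ and $m\ge 1$ there is $\delta>0$ with the following
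property. Let $F=\F_q$ be a finite field, $A$ a $(k\times m)$ matrix over $F$
of rank $k$, $b\in F^k$, and $X_1,\ldots,X_m\subseteq F$. If $Ax=b$ has at
most $\delta q^{m-k}$ solutions in $X_1\times\cdots\times X_m$, then there
are sets $X_i'\subseteq X_i$ with $|X_i\setminus X_i'|\le\varepsilon q$ such
that $Ax=b$ has no solution in $X_1'\times\cdots\times X_m'$.
\end{theorem}

Note that $\delta$ does not depend on the field or on the system. The purpose
of this paper is to give a simpler proof of Theorem~\ref{th:main}.

In the earlier proofs, most of the work goes into representing the system by
a hypergraph. In~\cite{ksv12}, the system is first brought to a special form.
A cyclic sequence of basis exchanges then produces an $(m\times m)$ matrix
with prescribed supports and ranks, and this matrix defines a
$(k+1)$-uniform hypergraph. Shapira~\cite{shapira} has a different
construction, of uniformity $O(m^2)$. Representations were later built for
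finite abelian groups~\cite{ksv13,vena} and for compact abelian
groups~\cite{csv}.

We avoid this work by taking subspaces as vertex classes: the $i$-th class
consists of \emph{all} solutions of $Av=0$ with $v_i=0$. The properties
required of the hypergraph then follow at once from its definition. To our
knowledge, this choice has not been used before to prove
Theorem~\ref{th:main}. The hypergraph is $m$-uniform, and we claim no
improvement in the dependence of $\delta$ on $\varepsilon$.

The other ideas in the proof are known. The general scheme and the final
pigeonhole argument are those of~\cite{ksv09,ksv12,shapira}; our form of that
argument is close to the averaging in Szegedy's Symmetry Preserving Removal
Lemma~\cite{szegedy}. The device of giving each point of a configuration a
variable on which it does not depend goes back to Ruzsa and
Szemer\'edi~\cite{rs}, Frankl and R\"odl~\cite{fr} and
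Solymosi~\cite{solymosi}. Indeed, for arithmetic progressions our hypergraph
is a family of translates of the usual one (see~\cite[Example~2]{szegedy}).
A similar passage to a base point and several independent shifts is used by
Tao~\cite{tao08} in ergodic theory.

Since the proof makes almost no use of the field structure, it also gives the
following. Here $\pi_i$ denotes the projection to the $i$-th coordinate.

\begin{theorem}[Removal Lemma for cosets]\label{th:coset}
For every $\varepsilon>0$ and $m\ge 1$ there is $\delta>0$ with the following
property. Let $G_1,\ldots,G_m$ be finite groups, $S$ a left coset of a
subgroup of $G_1\times\cdots\times G_m$, and $X_i\subseteq G_i$. If
$|S\cap(X_1\times\cdots\times X_m)|\le\delta|S|$, then there are sets
$X_i'\subseteq X_i$ with $|X_i\setminus X_i'|\le\varepsilon|\pi_i(S)|$ such
that $S\cap(X_1'\times\cdots\times X_m')=\emptyset$.
\end{theorem}

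For abelian groups this is due to Vena~\cite[Theorems~2 and~4]{vena}, and it
contains the main result of~\cite{ksv13}. We have not found the non-abelian
case in the literature.

The only result that we quote is the hypergraph Removal Lemma of
Gowers~\cite{gowers} and of Nagle, R\"odl, Schacht and
Skokan~\cite{nrs,rsk}, on which the earlier proofs also rest. Some deep input
is to be expected, because Theorem~\ref{th:main} implies Szemer\'edi's
theorem. We use the ordinary partite version, in the form given by
Tao~\cite{tao06}. Call a subset of a product $U_0\times\cdots\times U_m$ an
\emph{$i$-cylinder} if membership in it does not depend on the entry from
$U_i$.

\begin{theorem}[Hypergraph Removal Lemma]\label{th:hyper}
For every $\eta>0$ and $m\ge 1$ there is $\delta>0$ with the following
property. Let $\Omega=U_0\times U_1\times\cdots\times U_m$ be a product of
nonempty finite sets, and let $E_i\subseteq\Omega$ be an $i$-cylinder for
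$i=1,\ldots,m$. If $|E_1\cap\cdots\cap E_m|\le\delta|\Omega|$, then there are
$i$-cylinders $D_i\subseteq\Omega$, $i=1,\ldots,m$, with
$|D_i|\le\eta|\Omega|$ and
$$E_1\cap\cdots\cap E_m\subseteq D_1\cup\cdots\cup D_m.$$
\end{theorem}

This is \cite[Theorem~1.13]{tao06} for the $m$-uniform hypergraph $H$ on
$J=\{0,\ldots,m\}$ with edges $J\setminus\{i\}$, $1\le i\le m$; in the
notation of that theorem, $D_i$ is $E_e\setminus E_e'$ for
$e=J\setminus\{i\}$. The cylinders $E_i$ describe a hypergraph $K$ with
vertex classes $U_0,\ldots,U_m$, where $E_i$ lists the edges that miss $U_i$.
The points of $E_1\cap\cdots\cap E_m$ are the partite copies of $H$ in $K$,
and the sets $D_i$ list the edges to be deleted.

\section{Main result and its proof}\label{sec:proof}

This section contains the whole proof of Theorem~\ref{th:main}.

\subsection{Outline of the proof}

We write each solution, in all possible ways, as $s+v^1+\cdots+v^m$, where
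$s$ is a solution and $v^i$ is a homogeneous solution that vanishes in
coordinate $i$. Changing $v^i$ does not change the $i$-th coordinate of the
sum, so Theorem~\ref{th:hyper} applies. On the other hand, changing $v^i$ can
turn the sum into any other solution with the same $i$-th coordinate. This
lets us pass from deleted edges to deleted elements of $X_i$.

\subsection{Construction of the hypergraph $K$}

Let
$$S=\{x\in F^m: Ax=b\}\qquad\mbox{and}\qquad
V_i=\{v\in F^m: Av=0,\ v_i=0\},\quad 1\le i\le m.$$
Since $A$ has rank $k$, we have $|S|=q^{m-k}$. Since $V_i$ is defined by
$k+1$ homogeneous equations, $|V_i|\ge |S|/q$. Put
$\Omega=S\times V_1\times\cdots\times V_m$ and $N=|V_1|\cdots|V_m|$, so that
$|\Omega|=N|S|$. Define $\sigma:\Omega\to S$ by
$$\sigma(s,v^1,\ldots,v^m)=s+v^1+\cdots+v^m,$$
and write $\Omega_x=\sigma^{-1}(x)$ for $x\in S$. The hypergraph $K$ is given
by the sets
$$E_i=\{u\in\Omega:\ \sigma(u)_i\in X_i\},\qquad 1\le i\le m.$$
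The $i$-th coordinate of $v^i$ is zero, and hence $E_i$ is an $i$-cylinder.

\begin{claim}\label{cl:fiber}
Each set $\Omega_x$ has $N$ elements, and $E_1\cap\cdots\cap E_m$ is the
disjoint union of the sets $\Omega_x$ with
$x\in S\cap(X_1\times\cdots\times X_m)$.
\end{claim}

\begin{proof}
Every choice of $v^1,\ldots,v^m$ extends to exactly one point of $\Omega_x$,
namely the one with $s=x-v^1-\cdots-v^m\in S$. The second assertion restates
the definition of the sets $E_i$.
\end{proof}

\begin{claim}\label{cl:shift}
If $D\subseteq\Omega$ is an $i$-cylinder and $x,y\in S$ satisfy $x_i=y_i$,
then $|D\cap\Omega_x|=|D\cap\Omega_y|$.
\end{claim}

\begin{proof}
We have $y-x\in V_i$. Adding $y-x$ to $v^i$ is a bijection from $\Omega_x$ to
$\Omega_y$, and it does not affect membership in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\delta$ from Theorem~\ref{th:hyper} with $\eta=\varepsilon/m$. By
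Claim~\ref{cl:fiber},
$|E_1\cap\cdots\cap E_m|\le N\delta|S|=\delta|\Omega|$. Let $D_1,\ldots,D_m$
be the cylinders that Theorem~\ref{th:hyper} provides, and set
$$Y_i=\{x_i:\ x\in S,\ |D_i\cap\Omega_x|\ge N/m\},\qquad
X_i'=X_i\setminus Y_i.$$

If $x\in S\cap(X_1\times\cdots\times X_m)$, then the $N$ points of $\Omega_x$
are covered by $D_1,\ldots,D_m$. Some $D_i$ contains at least $N/m$ of them,
and so $x_i\in Y_i$. Therefore no solution lies in
$X_1'\times\cdots\times X_m'$.

It remains to bound $|Y_i|$. For each $a\in Y_i$, the solutions $y\in S$ with
$y_i=a$ form a coset of $V_i$. By Claim~\ref{cl:shift}, all $|V_i|$ of them
satisfy $|D_i\cap\Omega_y|\ge N/m$. As the sets $\Omega_y$ are disjoint,
$$|Y_i|\,|V_i|\,\frac Nm\ \le\ |D_i|\ \le\ \frac{\varepsilon}{m}\,N|S|.$$
Thus $|Y_i|\le\varepsilon|S|/|V_i|\le\varepsilon q$.
\end{proof}

\section{Proof of Theorem~\ref{th:coset}}

We repeat Section~\ref{sec:proof} in multiplicative notation. Let $S$ be a
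left coset of the subgroup $V$, and let $V_i=\{v\in V: v_i=1\}$. This is the
kernel of $\pi_i$ on $V$, so it is normal in $V$. For $x\in S$, the elements
$y\in S$ with $y_i=x_i$ form the coset $xV_i$. In particular,
$|S|/|V_i|=|\pi_i(S)|$. Define $\Omega$, $N$, $\Omega_x$ and $E_i$ as before,
now with
$$\sigma(s,v^1,\ldots,v^m)=s\,v^1\cdots v^m\in S.$$
Again $E_i$ is an $i$-cylinder, because the $i$-th coordinate of $v^i$ is the
identity.

Claim~\ref{cl:fiber} holds with $s=x(v^1\cdots v^m)^{-1}$. For
Claim~\ref{cl:shift}, put $g=x^{-1}y\in V_i$. Given a point of $\Omega_x$,
let $w=v^{i+1}\cdots v^m$ (with $w=1$ if $i=m$) and replace $v^i$ by
$v^iwgw^{-1}$, which lies in $V_i$ by normality. The value of $\sigma$ becomes
$$s\,v^1\cdots v^{i}\,(wgw^{-1})\,w=xg=y.$$
The same operation with $g^{-1}$ in place of $g$ is the inverse map. We have
therefore a bijection from $\Omega_x$ to $\Omega_y$ that changes only $v^i$,
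as required.

The proof of Theorem~\ref{th:main} now applies unchanged, with the same
$\delta$, up to the inequality $|Y_i|\le\varepsilon|S|/|V_i|$. Its right-hand
side equals $\varepsilon|\pi_i(S)|$, and Theorem~\ref{th:coset} follows.\qed

\end{document}
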